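\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{eg}[thm]{\it Example}
\renewcommand{\proofname}{\sc Proof}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
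\DeclareMathOperator{\wid}{width}
\DeclareMathOperator*{\lcm}{lcm}
\title{Antichains of roots and the $b$-functions for generalized universal Verma modules of non-scalar type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashiwara and Kamita obtained $b$-functions as generators of an ideal attached to a universal Verma module of scalar type and a dominant character.
We shall give a closed formula for the generator when the inducing module is any finite dimensional irreducible module and the character is replaced by any integral weight.
The formula holds for all parabolic subalgebras with commutative nilpotent radical, for all parabolic subalgebras in type $A$, and for some others, and the proof is uniform.
We shall also deduce a criterion for the irreducibility of generalized Verma modules, and show that the formula fails for a parabolic subalgebra in type $E_6$.
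\end{abstract}

\section{Introduction}

This paper is concerned with the polynomials which appear when a generalized Verma module is split off from the tensor product of another one with a finite dimensional module.
For modules of scalar type they were used by Kashiwara \cite{Kashiwara} and Kamita \cite{Kamita} to compute $b$-functions.
Here we remove the restriction to scalar type.

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, root system $\Delta$, positive roots $\Delta^+$ and weight lattice $P$.
We write $\alpha_i, h_i, \varpi_i$ $(i\in I_0)$ for the simple roots, the simple coroots and the fundamental weights, $h_\beta$ for the coroot of $\beta$, and $\rho=\sum_i\varpi_i$.
A proper subset $I$ of $I_0$ determines a parabolic subalgebra $\p=\mathfrak l\oplus\n$.
Let $\Delta_I$ be the root system of $\mathfrak l$, and set
\[
\Delta(\n)=\Delta^+\setminus\Delta_I,\qquad
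\h_I^*=\sum_{i\notin I}\C\varpi_i,\qquad
P_I^+=\{\nu\in P\mid \nu(h_i)\ge0\ (i\in I)\}.
\]
Let $R$ be the ring of polynomial functions on $\h_I^*$ and $c:\h\to R$ the natural map.
For $\nu\in P_I^+$ we have the generalized Verma module $M_R(c+\nu)$ over $R\otimes U(\g)$ with highest weight $c+\nu$.
For $\mu\in P$ let $V(\mu)$ be the finite dimensional irreducible $\g$-module with extremal weight $\mu$.

Assume that $\nu,\nu+\mu\in P_I^+$.
Every composite of homomorphisms
\begin{equation}\label{eq-comp}
M_R(c+\nu+\mu)\xrightarrow{\ \iota\ }M_R(c+\nu)\otimes V(\mu)\xrightarrow{\ \psi\ }M_R(c+\nu+\mu)
\end{equation}
is an element of $R$.
We denote by $\Xi_{\nu,\mu}$ the ideal generated by these elements.
For $\nu=0$ and a dominant $\mu\in\h_I^*$ it is the ideal $\Xi_\mu$ of \cite{Kamita}.
Kashiwara \cite{Kashiwara} found its generator for $I=\emptyset$.
Kamita \cite{Kamita} found it for commutative $\n$, and thereby reproved the formula of Muller, Rubenthaler and Schiffmann \cite{MRS} for the $b$-functions of the corresponding prehomogeneous vector spaces.

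For $\beta\in\Delta(\n)$ we set
\[
q_\beta=\prod_j\big((c+\nu+\rho)(h_\beta)+j\big)\in R,
\]
where $j$ runs through the integers between $0$ and $\mu(h_\beta)$, both included.
Let $\mathcal A$ be the finite family of the sets $\{\beta\in\Delta^+\mid(\eta+\rho)(h_\beta)=0\}$ with $\eta\in P_I^+$.
We define, up to a constant factor,
\begin{equation}\label{eq-xi}
\xi_{\nu,\mu}=
\Big(\lcm_{\Gamma\in\mathcal A}\ \prod_{\beta\in\Gamma}q_\beta\Big)\Big/
\prod_{\beta\in\Delta(\n)}(c+\nu+\mu+\rho)(h_\beta).
\end{equation}

The set $\Delta(\n)$ is the disjoint union of the \emph{classes} $\Delta[\beta]=\Delta(\n)\cap(\Q\beta+\Q\Delta_I)$.
We call a class \emph{commutative} if all its roots are congruent modulo $\Q\Delta_I$, or if all their coroots are congruent modulo $\sum_{i\in I}\Q h_i$.
We call $\p$ \emph{locally commutative} if every class is commutative.
This holds for the Borel subalgebra, for every $\p$ with commutative $\n$, and for every parabolic subalgebra of $\mathfrak{sl}_n$.
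It also holds for every parabolic subalgebra of $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$ which stabilizes a maximal isotropic subspace.

\begin{thm}\label{thm-main}
Assume that $\p$ is locally commutative.
Then for all $\nu,\mu$ with $\nu,\nu+\mu\in P_I^+$ the element $\xi_{\nu,\mu}$ belongs to $R$ and generates $\Xi_{\nu,\mu}$.
\end{thm}

Suppose that $\n$ is commutative.
Then $I_0\setminus I=\{i_0\}$ and $R=\C[s]$ with $s=c(h_{i_0})$, and $\mathcal A$ is the family of antichains of $\Delta(\n)$ for the usual order of roots.
We write $\wid S$ for the largest size of an antichain in an ordered set $S$.
Theorem \ref{thm-main} then takes the following form.

\begin{thm}\label{thm-comm}
Assume that $\n$ is commutative.
For $s_0\in\C$ set $x=s_0\varpi_{i_0}+\nu+\rho$ and $y=x+\mu$.
Then the generator of $\Xi_{\nu,\mu}$ vanishes at $s_0$ with multiplicity
\[
\wid\{\beta\in\Delta(\n)\mid x(h_\beta)\in\Z,\ x(h_\beta)y(h_\beta)\le0\}
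-\sharp\{\beta\in\Delta(\n)\mid y(h_\beta)=0\}.
\]
\end{thm}

The main theorem of \cite{Kamita} treats the pair $(\nu,\mu)=(0,\varpi_{i_0})$.
In scalar type the generator for $k\varpi_{i_0}$ is a product of shifts of the generator for $\varpi_{i_0}$.
This is false for general $\nu$ (Example \ref{eg-sl3}), and our method is different.
We show that the multiplicity of a zero can be computed from any monotone chain of translation functors, and we shorten the chain until only an antichain of roots is crossed.

We also extend the irreducibility criterion of Suga \cite{Suga}, Gyoja \cite{Gyoja} and Wachi \cite{Wachi}, in the form given in \cite{Kamita}, to all $\p$ and all $\nu$ (Section \ref{sc-irr}).

We do not determine $\Xi_{\nu,\mu}$ for every $\p$.
For arbitrary $\p$ we prove that \eqref{eq-xi} gives the correct multiplicity of every linear factor coming from a commutative class.
For the other classes it can be wrong, as we show in Section \ref{sc-E6}.

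The proof rests on the theory of projective functors of Bernstein and Gelfand \cite{BG}.
The shortening is modeled on the star reduction of fully commutative elements (Fan \cite{Fan}, Green \cite{Green}).
Translation functors for Hermitian symmetric pairs were studied by Enright and Shelton \cite{ES} and, in type $A$, by Brundan and Stroppel \cite{BS}.
For these pairs Coulembier and Mazorchuk \cite{CM} expressed the graded length of a single generalized Verma module by Lusztig's $a$-function, which for a fully commutative element is a width (Shi \cite{Shi}).
Theorem \ref{thm-comm} can be regarded as a counterpart of this for two modules.
The complete reducibility of the tensor product in \eqref{eq-comp} was studied by Mudrov \cite{Mudrov} by means of extremal projectors.

\section{Generalized Universal Verma Modules}\label{sc-univ}

In this section and the next $\p$ is arbitrary.
Let $W$ and $W_I$ be the Weyl groups of $\Delta$ and $\Delta_I$, and $(\ ,\ )$ a $W$-invariant bilinear form on $\h^*$ which is positive definite on $P$.
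Set $\Delta_I^+=\Delta_I\cap\Delta^+$.
For $\nu\in P_I^+$ let $F(\nu)$ be the irreducible $\p$-module with highest weight $\nu$, and let $R_c$ be $R$ with $\p$ acting by the character $c$.
Then
\[
M_R(c+\nu)=U(\g)\otimes_{U(\p)}(R_c\otimes F(\nu)).
\]
For an $R$-algebra $B$ we set $M_B(c+\nu)=B\otimes_RM_R(c+\nu)$.
Its weight spaces are free of finite rank over $B$, and its endomorphism ring is $B$.

\begin{lem}\label{lem-generic}
Let $K$ be the fraction field of $R$, or the field $\C((t))$ made into an $R$-algebra by $c\mapsto\lambda+t\delta$, where $\lambda,\delta\in\h_I^*$ and $\delta(h_i)>0$ for $i\notin I$.
\begin{enumerate}
\item The modules $M_K(c+\nu)$ have distinct central characters, and for any finite dimensional $\g$-module $E$ the module $M_K(c+\nu)\otimes E$ is a direct sum of such modules.
\item $M_K(c+\nu+\mu)$ occurs exactly once in $M_K(c+\nu)\otimes V(\mu)$.
\end{enumerate}
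\end{lem}

\begin{proof}
An element of $W$ which sends $c+\nu+\rho$ to $c+\nu'+\rho$ fixes $\h_I^*$ pointwise in the first case, and fixes $\delta$ in the second.
Hence it lies in $W_I$, and $\nu=\nu'$.
The tensor product has a filtration in which $M_K(c+\nu')$ occurs
\[
[F(\nu)\otimes E:F(\nu')]=\sum_{g\in W_I}\sgn(g)\dim E_{g(\nu'+\rho)-\nu-\rho}
\]
times.
It splits, because factors with the same central character have the same highest weight.
For $\nu'=\nu+\mu$ and $g\ne1$ we have $(g(\nu'+\rho),\nu+\rho)<(\nu'+\rho,\nu+\rho)$.
So $g(\nu'+\rho)-\nu-\rho$ is longer than $\mu$, and (ii) follows.
\end{proof}

\begin{prop}\label{prop-principal}
The homomorphisms $\iota$ in \eqref{eq-comp} form a free $R$-module of rank one, and so do the homomorphisms $\psi$.
Neither generator vanishes identically on a hypersurface of $\h_I^*$.
\end{prop}

\begin{proof}
The maps $\iota$ correspond to the singular vectors in one weight space.
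By Lemma \ref{lem-generic} these form the intersection of a free $R$-module with a line over the fraction field.
Since $R$ is factorial, this intersection is generated by a vector with coprime coordinates.
The same argument applies to $\psi$, which corresponds by adjunction to a map $\psi':M_R(c+\nu)\to M_R(c+\nu+\mu)\otimes V(-\mu)$.
\end{proof}

From now on $\iota$ and $\psi$ denote generators, and we set $\xi^0_{\nu,\mu}=\psi\iota$.
Thus $\Xi_{\nu,\mu}=R\,\xi^0_{\nu,\mu}\ne0$.
If $\mu$ is dominant, we take for $\iota$ the map which sends the highest weight vector to the tensor product of the highest weight vectors.

The next lemma is a form of Bernstein's trace formula \cite{Bernstein}.
Set $D(x)=\prod_{\beta\in\Delta^+}x(h_\beta)$.

\begin{lem}\label{lem-sym}
Up to a constant factor we have
\[
\xi^0_{\nu,\mu}\,D(c+\nu+\mu+\rho)=\xi^0_{\nu+\mu,-\mu}\,D(c+\nu+\rho).
\]
\end{lem}

\begin{proof}
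Let $\iota'$ and $\psi'$ correspond to $\iota$ and $\psi$ by adjunction.
They are generators for the pair $(\nu+\mu,-\mu)$, and $\iota'\psi'$ is the partial trace of $\iota\psi$ over $V(\mu)$.
Specialize $c$ to an element $\lambda$ such that $\lambda+\nu$ and $\lambda+\nu+\mu$ are dominant integral.
A non-zero finite dimensional quotient of a highest weight module is irreducible.
Hence $\iota$ and $\psi'$, and therefore also $\psi$, pass to the finite dimensional quotients.
The trace of $\iota\psi$ on $V(\lambda+\nu)\otimes V(\mu)$ is then
\[
(\psi\iota)(\lambda)\dim V(\lambda+\nu+\mu)=(\iota'\psi')(\lambda)\dim V(\lambda+\nu).
\]
Such $\lambda$ are Zariski dense, so the lemma follows from Weyl's dimension formula.
\end{proof}

\begin{rem}
For dominant $\mu$ the polynomial $\xi^0_{\nu,\mu}$ satisfies a functional equation as in \cite{Kashiwara,Kamita}.
For a dominant integral $\eta$ let $f^\eta(g)=\langle v_\eta^*,gv_\eta\rangle$ be the highest matrix coefficient on the simply connected group of $\g$, with $f^\eta(1)=1$.
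Take dual bases $\{v_j\}$, $\{v_j^*\}$ of $V(\mu)$, $V(\mu)^*$, and write $\psi(1\otimes v_j)=Y_j\cdot1$ with $Y_j\in R\otimes U(\g)$.
If $\lambda+\nu$ is dominant integral, then $\psi$ induces $\xi^0_{\nu,\mu}(\lambda)$ times the Cartan projection.
So, with $Y_j(\lambda)$ acting as a left invariant operator, $(Y_j(\lambda)f^{\lambda+\nu+\mu})(g)=\xi^0_{\nu,\mu}(\lambda)f^{\lambda+\nu}(g)\langle v_\mu^*,gv_j\rangle$.
Hence
\[
\sum_j\langle v_j^*,g^{-1}v_\mu\rangle\,(Y_j(\lambda)f^{\lambda+\nu+\mu})(g)=\xi^0_{\nu,\mu}(\lambda)f^{\lambda+\nu}(g).
\]
Our results concern the ideal $\Xi_{\nu,\mu}$. We do not claim minimality among all differential operators on the group.
\end{rem}

We shall compute the order of $\xi^0_{\nu,\mu}$ along a fixed irreducible hypersurface $H$ of $\h_I^*$.
By avoiding countably many proper closed subsets of $H$, we choose a smooth point $\lambda\in H$ with the following properties.
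\begin{enumerate}
\item For each pair $(\nu,\mu)$ the maps $\iota$ and $\psi$ are non-zero at $\lambda$, and no component of the zero set of $\xi^0_{\nu,\mu}$ other than $H$ contains $\lambda$.
\item If $\lambda(h_\beta)\in\Z$, then $h_\beta$ is constant on $H$.
\end{enumerate}
We also choose $\delta$ as in Lemma \ref{lem-generic} and not tangent to $H$ at $\lambda$.
We regard $A=\C[[t]]$ and $K=\C((t))$ as $R$-algebras by $c\mapsto\lambda+t\delta$.
Set
\[
\Lambda=\lambda+\rho+P_I^+,\qquad
\Phi=\{\beta\in\Delta\mid\lambda(h_\beta)\in\Z\},\qquad
N=\Phi\cap\Delta(\n).
\]
Then $\Phi=\Delta_I\cup N\cup-N$ is a root system.
By (ii), either $N$ is empty, or $H$ is a hyperplane on which some $h_\beta$ with $\beta\in\Delta(\n)$ is constant and $N\subset\Delta[\beta]$.

For $x=\lambda+\nu+\rho$ and $y=x+\mu$ in $\Lambda$ we write $M(x)=M_A(c+\nu)$ and
\[
Z(x)=\{\beta\in N\mid x(h_\beta)=0\},\qquad
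S(x,y)=\{\beta\in N\mid x(h_\beta)y(h_\beta)\le0\}.
\]
We denote by $m(x,y)$ the order of $\xi^0_{\nu,\mu}$ along $H$.
By Lemma \ref{lem-sym} the number
\begin{equation}\label{eq-sym}
n(x,y)=m(x,y)+\sharp Z(y)\quad\text{satisfies}\quad n(x,y)=n(y,x).
\end{equation}
By (ii) the order of the rational function \eqref{eq-xi} along $H$ is
\begin{equation}\label{eq-order}
\max_{\Gamma\in\mathcal A}\sharp(\Gamma\cap S(x,y))-\sharp Z(y).
\end{equation}
Finally, for an $A\otimes U(\g)$-module $X$ let $\tau(y,X)$ be the least $t$-adic valuation of a composite $M(y)\to X\to M(y)$.
By Lemma \ref{lem-generic} and (i), the maps $\iota$ and $\psi$ remain generators over $A$.
Hence
\begin{equation}\label{eq-tau}
m(x,y)=\tau(y,M(x)\otimes V(y-x)).
\end{equation}

\section{Translation Functors}\label{sc-trans}

Let $\tM(u)$ be the ordinary Verma module over $\C$ with highest weight $u-\rho$.
We regard it as an $A$-module on which $t$ acts by zero.
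For $u\in\lambda+P$ set
\[
\chi(u)=\sum_{g\in W_I}\sgn(g)\ch\tM(gu).
\]
If $u\in\Lambda$, this is the character of $M(u)/tM(u)$.
If $u$ is orthogonal to a root of $\Delta_I$, it is zero.

For $x,y\in\Lambda$ we denote by $T_x^yX$ the component of $X\otimes V(y-x)$ which has, modulo $t$, the generalized central character of $\tM(y)$.
We apply this only to direct summands of modules $M(u)\otimes E$ and $\tM(u)\otimes E$ with $\dim E<\infty$.
The center acts on them through finite $A$-algebras, so the component is a direct summand since $A$ is complete.

For a sequence $\pi=(x_0,\dots,x_r)$ in $\Lambda$ let $T_\pi=T_{x_{r-1}}^{x_r}\cdots T_{x_0}^{x_1}$.
By the $W$-invariance of weight multiplicities there is a multiset $\E_\pi$ such that
\[
\ch T_\pi\tM(wx_0)=\sum_{u\in\E_\pi}\ch\tM(wu)\qquad(w\in W).
\]
Its elements lie in $Wx_r$ and are congruent to $x_r$ modulo the root lattice.
So they lie in $W_\Phi x_r$, where $W_\Phi$ is the Weyl group of $\Phi$ (see \cite[3.4]{Humphreys}).
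The module $T_\pi M(x_0)$ has a filtration by modules $M(u)$, and its character modulo $t$ is $\sum_{u\in\E_\pi}\chi(u)$.
In particular,
\begin{equation}\label{eq-single}
\sum_{u\in\E_\pi}\chi(u)=\chi(x_r)\quad\Longrightarrow\quad T_\pi M(x_0)\simeq M(x_r).
\end{equation}

\begin{defn}
For $x\in\Lambda$ and $\beta\in\Phi$ let $\sigma_x(\beta)\in\{-1,0,1\}$ be the sign of $x(h_\beta)$.
We call $z$ a \emph{degeneration} of $x$ if $\sigma_z(\beta)\in\{0,\sigma_x(\beta)\}$ for all $\beta\in\Phi$.
A sequence $(x_0,\dots,x_r)$ in $\Lambda$ is a \emph{monotone path} if one of any two consecutive terms is a degeneration of the other, and the sequence $(\sigma_{x_k}(\beta))_k$ is monotone for each $\beta\in\Phi$.
\end{defn}

Let $z$ be a degeneration of $x$, and let $p:W_\Phi x\to W_\Phi z$ be the map $wx\mapsto wz$.
The translation principle \cite[7.6, 7.12]{Humphreys} states that
\begin{equation}\label{eq-wall}
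T_x^z\tM(u)\simeq\tM(p(u)),\qquad
\ch T_z^x\tM(v)=\sum_{u\in p^{-1}(v)}\ch\tM(u).
\end{equation}

Now fix $x,y\in\Lambda$.
Let $\Psi$ be the positive system of $\Phi$ consisting of the roots $\beta$ for which $(x(h_\beta),-y(h_\beta),\rho(h_\beta))$ is lexicographically positive.
It contains $\Delta_I^+$.
We write $u\le_\Psi v$ if $v-u\in\Z_{\ge0}\Psi$.

\begin{lem}\label{lem-extreme}
Let $\pi$ be the sequence $(x,y)$ or a monotone path from $x$ to $y$.
Then $y$ occurs exactly once in $\E_\pi$, and no $u\in\E_\pi$ satisfies $u<_\Psi y$.
\end{lem}

\begin{proof}
Let $\pi=(x,y)$ and $\mu=y-x$.
The weight $\mu$ has multiplicity one in $V(\mu)$.
Suppose that $u=y-\kappa\in\E_\pi$ with $0\ne\kappa\in\Z_{\ge0}\Psi$.
From $(u,u)=(y,y)$ we obtain
\[
2(\kappa,y)=(\kappa,\kappa)>0,\qquad (u-x,u-x)=(\mu,\mu)+2(\kappa,x).
\]
Since $u-x$ is a weight of $V(\mu)$, we have $(\kappa,x)\le0$.
So $\kappa$ is a sum of roots of $\Psi$ orthogonal to $x$.
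By the definition of $\Psi$ this gives $(\kappa,y)\le0$, a contradiction.

Let $\pi=(x_0,\dots,x_r)$ be a monotone path.
For $\beta\in\Psi$ we have $\sigma_x(\beta)\ge\sigma_y(\beta)$, so $\sigma_{x_k}(\beta)$ is non-increasing in $k$.
By means of its $\Psi$-dominant element, we identify each orbit $W_\Phi x_k$ with a parabolic quotient of $W_\Phi$, and give it the Bruhat order $\preceq$.
Then $u\preceq v$ implies $u\ge_\Psi v$.
We recall the standard properties of the map $p$ in \eqref{eq-wall} (see \cite[Chapter 2]{BB}).
It preserves $\preceq$.
An element $u$ is the least (resp.\ greatest) element of its fibre if and only if $u(h_\beta)\ge0$ (resp.\ $\le0$) for all $\beta\in\Psi$ orthogonal to $p(u)$.
If $v$ is the greatest element of its fibre and $p(u)\preceq p(v)$, then $u\preceq v$.

We show by induction on $k$ that $x_k$ occurs once in $\E_k=\E_{(x_0,\dots,x_k)}$, and that $u\preceq x_k$ for all $u\in\E_k$.
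If $x_{k+1}$ is a degeneration of $x_k$, then $\E_{k+1}=p(\E_k)$, and $x_k$ is the least element of its fibre.
If $x_k$ is a degeneration of $x_{k+1}$, then $\E_{k+1}=p^{-1}(\E_k)$, and $x_{k+1}$ is the greatest element of its fibre.
In both cases the assertion for $k+1$ follows.
\end{proof}

We use the following result.

\begin{thm}[{\rm Bernstein and Gelfand \cite[\S3]{BG}}]\label{thm-BG}
Assume that $v(h_\beta)\notin\Z_{<0}$ for all $\beta\in\Delta^+$.
Let $\bar U$ be the quotient of $U(\g)$ by the ideal generated by the kernel of the central character of $\tM(v)$, and let $\dim E<\infty$.
\begin{enumerate}
\item The natural map $(\bar U\otimes\End E)^{\g}\to\End_{\g}(\tM(v)\otimes E)$ is bijective.
\item Let $e$ be an idempotent of this algebra.
If $e(\tM(v)\otimes E)$ has the character $\sum_j\ch\tM(u_j)$, then $e(\tM(wv)\otimes E)$ has the character $\sum_j\ch\tM(wu_j)$ for every $w\in W$.
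\end{enumerate}
\end{thm}

\begin{prop}\label{prop-path}
For every monotone path $\pi$ from $x$ to $y$ we have $m(x,y)=\tau(y,T_\pi M(x))$.
\end{prop}

\begin{proof}
Set $\pi_1=(x,y)$ and $\pi_2=\pi$.
By \eqref{eq-tau} we have to show that $\tau(y,T_{\pi_j}M(x))$ is the same for $j=1,2$.
Take $w\in W_\Phi$ with $w\Psi=\Phi\cap\Delta^+$.
Then $v=wx$ satisfies the assumption of Theorem \ref{thm-BG}, and $\tM(wx)$ is projective in the category $\mathcal O$.

Let $E_j$ be the tensor product of the finite dimensional modules used in $T_{\pi_j}$, and let $E=E_1\oplus E_2$.
Let $U'$ be the quotient of $A\otimes U(\g)$ in which the center acts as on $M(x)$.
The algebra $\mathcal H=(U'\otimes\End E)^{\g}$ is finite over $A$ by Kostant's separation of variables, and $\mathcal H/t\mathcal H=(\bar U\otimes\End E)^{\g}$.
It acts on $X\otimes E$ for every $U'$-module $X$.
The center of $U(\g)$ acts on each partial tensor product in $X\otimes E_j$ through $\mathcal H$.
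Hence there are idempotents $e_j\in\mathcal H$ such that $T_{\pi_j}X=e_j(X\otimes E)$ both for $X=M(x)$ and for $X=\tM(wx)$.

The module $T_{\pi_j}\tM(wx)$ is projective in $\mathcal O$.
Exactly one of its indecomposable summands has $\tM(wy)$ in its Verma flag.
This summand is the projective cover of some $\tM(wu)$ with $u\in\E_{\pi_j}$, and $u\le_\Psi y$ by BGG reciprocity and strong linkage.
Lemma \ref{lem-extreme} gives $u=y$.
Thus
\[
T_{\pi_j}\tM(wx)\simeq Q\oplus Q_j,
\]
where $Q$ is the projective cover of $\tM(wy)$.
Write $\ch Q_j=\sum_{u\in\E_j'}\ch\tM(wu)$.
Since $gy<_\Psi y$ for $1\ne g\in W_I$, Lemma \ref{lem-extreme} also shows that $\E_j'$ does not meet $W_Iy$.

By Theorem \ref{thm-BG} (i) this decomposition is given by orthogonal idempotents of $\mathcal H/t\mathcal H$.
We lift it to $e_j=f_j+f_j'$ in $\mathcal H$.
The idempotents $f_1$ and $f_2$ are equivalent modulo $t$, since both have the image $Q$.
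As $t$ lies in the Jacobson radical of $\mathcal H$, they are equivalent in $\mathcal H$.
Therefore
\[
f_1(M(x)\otimes E)\simeq f_2(M(x)\otimes E).
\]
The functor $X\mapsto f_j'(X\otimes E)$ is exact.
So by Theorem \ref{thm-BG} (ii) the $A$-free module $X_j=f_j'(M(x)\otimes E)$ has, modulo $t$, the character $\sum_{u\in\E_j'}\chi(u)$.
Hence $K\otimes_AM(y)$ does not occur in $K\otimes_AX_j$, and $\Hom(M(y),X_j)=0$ by Lemma \ref{lem-generic}.
Thus $X_j$ does not contribute to $\tau$, and the proposition follows.
\end{proof}

\section{Commutative Classes}\label{sc-class}

In this section we assume that $N$ is empty or is contained in a commutative class $\Delta[\beta_0]$.
We write $\beta^\vee=2\beta/(\beta,\beta)$.
If it is the coroots of the class that are congruent, we replace every root $\beta$ by $\beta^\vee$.
This changes neither the reflections nor the signs $\sigma_x$.
So there is a linear function $d$ which is $0$ on $\Delta_I$ and $1$ on $\Delta[\beta_0]$.
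The sum of two roots of the class is not a root.
Hence, for distinct roots $\beta,\gamma$ of the class,
\begin{equation}\label{eq-orth}
(\beta,\gamma)=0\quad\text{or}\quad\beta-\gamma\in\Delta_I.
\end{equation}
We order $N$ by setting $\beta\le\gamma$ if $\gamma-\beta\in\Z_{\ge0}\Delta_I^+$.
By \eqref{eq-orth} incomparable roots are orthogonal.

For an upper set $U$ of $N$ we define
\[
\Psi_U=\Delta_I^+\cup U\cup-(N\setminus U).
\]
This set is closed in $\Phi$.
Indeed, the only case to be checked beyond the definition of an upper set is a root $\beta-\gamma$ with $\beta\in U$ and $\gamma\in N\setminus U$, and it lies in $\Delta_I^+$ because $\gamma\not>\beta$.
So $\Psi_U$ is a positive system of $\Phi$.
A root $\beta\in U$ is simple for $\Psi_U$ if and only if it is minimal in $U$.
In fact a non-minimal root is a sum of several roots of $\Psi_U$, and for a minimal root $\beta$ we have $\Psi_U\setminus\Psi_{U\setminus\{\beta\}}=\{\beta\}$.

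We call a function $\sigma:N\to\{-1,0,1\}$ \emph{admissible} if
\[
\beta<\gamma\quad\Longrightarrow\quad\sigma(\beta)=-1\ \text{ or }\ \sigma(\gamma)=1.
\]
A weight which is real on $\Phi$ and positive on $\Delta_I^+$ has an admissible sign function on $N$.

\begin{lem}\label{lem-sign}
Every admissible $\sigma$ is the sign function of an element of $P_I^++\rho$, and also of an element of $\Lambda$.
\end{lem}

\begin{proof}
The set $U=\{\sigma\ge0\}$ is an upper set, and $Z=\{\sigma=0\}$ consists of minimal elements of $U$.
So $Z$ is a set of mutually orthogonal simple roots of $\Psi_U$.
Take $z\in P$ which is zero on $Z$ and positive on the other simple roots of $\Psi_U$.
Then $z\in P_I^++\rho$, and its sign function is $\sigma$.

The positive roots in $\Delta\cap\Q Z$ are orthogonal to $z$.
So they lie in $\Delta[\beta_0]$, and they are mutually orthogonal by \eqref{eq-orth}.
Thus $\Delta\cap\Q Z=\pm Z$, and $Z$ is part of a base of $\Delta$ by \cite[Chapter VI, 1.7, Proposition 24]{Bourbaki}.
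Hence some $x_0\in\lambda+P$ is orthogonal to $Z$.
For large $k$ the element $x_0+kz$ lies in $\Lambda$ and has the sign function $\sigma$.
\end{proof}

\begin{cor}\label{cor-sign}
\begin{enumerate}
\item The sets $\Gamma\cap N$ with $\Gamma\in\mathcal A$ are exactly the antichains of $N$.
\item Any two elements of $\Lambda$ are joined by a monotone path.
\end{enumerate}
\end{cor}

\begin{proof}
The zero set of an admissible function is an antichain.
Conversely, given an antichain, the function which is $0$ on it, $1$ on the roots greater than one of its elements and $-1$ elsewhere is admissible.
This proves (i).
For (ii), list the sign functions that occur along the line segment between the two elements, and realize each of them in $\Lambda$.
\end{proof}

A subset $C$ of $N$ is \emph{convex} if $\beta\le\gamma\le\beta'$ and $\beta,\beta'\in C$ imply $\gamma\in C$.
The next lemma is a version of star reducibility \cite{Fan,Green}.
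We need the additional property $s_\zeta\beta\in\Delta_I$, where $s_\zeta$ is the reflection in $\zeta$, and we give a direct proof.

\begin{lem}\label{lem-star}
Let $C$ be a convex subset of $N$ which is not an antichain.
Then there exist $\beta,\zeta\in C$ with $s_\zeta\beta\in\Delta_I$ such that one of the following holds.
\begin{enumerate}
\item $\zeta$ is the only element of $C$ greater than $\beta$.
\item $\zeta$ is the only element of $C$ smaller than $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following fact.
If $\Psi_1,\Psi_2$ are positive systems, then the span of $\Psi_1\setminus\Psi_2$ is spanned by simple roots of $\Psi_1$, namely by those occurring in a reduced expression of the element which sends $\Psi_1$ to $\Psi_2$.

Assume that there is no pair as in the lemma.
Let $U$ be the upper set generated by $C$.
By convexity $U'=U\setminus C$ is an upper set, and $C=\Psi_U\setminus\Psi_{U'}$.
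Let $\Pi$ be the base of $\Psi_U$ and $Z\subset\Pi$ the set of minimal elements of $C$.
Set $h=\sum_{\zeta\in Z}\zeta^\vee$ and $w=\prod_{\zeta\in Z}s_\zeta$.
Then $w\Pi$ is the base of $\Psi_{U\setminus Z}$.
We claim that
\begin{equation}\label{eq-two}
(\gamma,h)\ge2\qquad(\gamma\in C).
\end{equation}
Since $d(\gamma)+d(w\gamma)=2d(\gamma)-(\gamma,h)$, it suffices to show $d(\alpha)+d(w\alpha)\le0$ for every $\alpha\in\Pi$ in the span of $C$.

Suppose that $d(\alpha)+d(w\alpha)>0$.
Then $\alpha\notin Z$, and
\[
\beta=w\alpha=\alpha+\sum_{\zeta\in Z}a_\zeta\zeta,\qquad a_\zeta=-(\alpha,\zeta^\vee)\in\Z_{\ge0}.
\]
Hence $d(\beta)=1$, $d(\alpha)\ge0$ and $\sum_\zeta a_\zeta=1-d(\alpha)\le1$.
Being simple for $\Psi_{U\setminus Z}$, the root $\beta$ is a minimal element of $U\setminus Z$.

Suppose that $\beta\in U'$.
Then $\beta$ is incomparable with, and so orthogonal to, every element of $C\setminus Z=\Psi_{U\setminus Z}\setminus\Psi_{U'}$.
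By the above fact $C\setminus Z$ lies in the span of $w\Pi\setminus\{\beta\}$.
So does $Z$.
This is impossible, because $\beta$ lies in the span of $C$.

Therefore $\beta\in C\setminus Z$.
There is an element of $C$ smaller than $\beta$.
Any such element $\zeta$ lies in $Z$, and $a_\zeta\ge1$ since $\beta-\zeta\in\Z_{\ge0}\Pi$.
So $\zeta$ is unique, $d(\alpha)=0$, and $s_\zeta\beta=\alpha\in\Delta_I$.
This is a pair of the kind (ii), contrary to the assumption.
Thus \eqref{eq-two} holds.

Let $Z'$ be the set of maximal elements of $C$, and set $h'=\sum_{\zeta\in Z'}\zeta^\vee$.
The same argument with $\Delta_I^+$ replaced by $-\Delta_I^+$ gives $(\gamma,h')\ge2$ for $\gamma\in C$.
As $(\zeta,h)=2$ for $\zeta\in Z$, we get $(h,h')\ge(h,h)$, and likewise $(h,h')\ge(h',h')$.
Hence $h=h'$.
Expanding in $\Pi$, we see that $Z'$ lies in the span of the orthogonal simple roots $Z$.
So $Z'\subset Z$ and $C$ is an antichain, a contradiction.
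\end{proof}

\section{The Generator}\label{sc-gen}

\begin{thm}\label{thm-local}
Let $\p$ be arbitrary, and assume that $N$ is empty or is contained in a commutative class.
Then $n(x,y)=\wid S(x,y)$ for all $x,y\in\Lambda$.
\end{thm}

\begin{proof}
We first note the following consequence of Section \ref{sc-trans}.
\begin{quote}
$(*)$ Assume that $\sigma_{x'}(\beta)$ lies weakly between $\sigma_x(\beta)$ and $\sigma_y(\beta)$ for every $\beta\in N$, and that $T_\pi M(x)\simeq M(x')$ for a monotone path $\pi$ from $x$ to $x'$. Then $n(x,y)=n(x',y)$.
\end{quote}
Indeed, by Corollary \ref{cor-sign} there is a monotone path $\pi'$ from $x'$ to $y$.
The concatenation of $\pi$ and $\pi'$ is monotone.
By Proposition \ref{prop-path}, both $m(x,y)$ and $m(x',y)$ are equal to $\tau(y,T_{\pi'}M(x'))$.

We use induction on the size of $S=S(x,y)$.
Outside $S$ the functions $\sigma_x$ and $\sigma_y$ are equal and non-zero.

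Assume that $S$ is an antichain.
Let $\sigma$ be $0$ on $S$ and equal to $\sigma_x$ elsewhere.
If $\beta\in S$, then one of $\sigma_x(\beta),\sigma_y(\beta)$ is $\ge0$ and one is $\le0$.
So $\sigma$ is $1$ above $\beta$ and $-1$ below $\beta$.
Hence $\sigma$ is admissible, and $\sigma=\sigma_z$ for some $z\in\Lambda$.
This $z$ is a degeneration of both $x$ and $y$.
By \eqref{eq-single} and \eqref{eq-wall} we have $T_x^zM(x)\simeq M(z)\simeq T_y^zM(y)$, and in particular $m(y,z)=0$.
From $(*)$ and \eqref{eq-sym} we obtain
\[
n(x,y)=n(z,y)=n(y,z)=\sharp Z(z)=\sharp S.
\]

Assume that $S$ is not an antichain.
The set
\[
C=\{\beta\in N\mid\sigma_x(\beta)\le0\le\sigma_y(\beta)\}\subset S
\]
is convex.
Let $\gamma<\gamma'$ be elements of $S$.
If $\sigma_y(\gamma)\ge0$, then we get in turn $\sigma_y(\gamma')=1$, $\sigma_x(\gamma')\le0$ and $\sigma_x(\gamma)=-1$, so both roots lie in $C$.
Otherwise $\sigma_x(\gamma)\ge0$ and $\sigma_x(\gamma')=1$, so neither root lies in $C$.
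Hence no element of $C$ is comparable with an element of $S\setminus C$.
Moreover, after exchanging $x$ and $y$ by \eqref{eq-sym} if necessary, we may assume that $C$ is not an antichain.
Take $\beta$ and $\zeta$ as in Lemma \ref{lem-star}.

Consider the case (i), so that $\zeta$ is the only element of $S$ greater than $\beta$.
We have $\sigma_y(\beta)\ge0$ and $\sigma_y(\zeta)=1$.
The function $\sigma_x$ is $-1$ on all roots smaller than $\zeta$, because $\sigma_x(\zeta)\le0$.
It is $1$ on all roots greater than $\beta$ except $\zeta$, because there it agrees with $\sigma_y$.
Hence we obtain admissible functions by changing the values of $\sigma_x$ at $(\beta,\zeta)$ to
\[
(-1,0),\qquad(-1,1),\qquad(0,1).
\]
Let $x_1,x_2,x_3\in\Lambda$ have these sign functions.
Then $\pi=(x,x_1,x_2,x_3)$ is a monotone path.
The stabilizer of $x_1$ in $W_\Phi$ is generated by the commuting reflections in the roots of $Z(x_1)=Z(x_2)\cup\{\zeta\}$.
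So \eqref{eq-wall} gives
\[
\E_\pi=\{x_3,\ s_\zeta x_3\}.
\]
Since $s_\zeta x_3$ is orthogonal to $s_\zeta\beta\in\Delta_I$, we have $\chi(s_\zeta x_3)=0$.
By \eqref{eq-single} and $(*)$ it follows that $n(x,y)=n(x_3,y)$.

Now $S(x_3,y)=S\setminus\{\zeta\}$.
This set has the same width as $S$, because in any antichain of $S$ containing $\zeta$ we may replace $\zeta$ by $\beta$.
So the induction hypothesis gives $n(x,y)=\wid S$.

In the case (ii) we change the values of $\sigma_y$ at $(\beta,\zeta)$ to $(1,0)$, $(1,-1)$ and $(0,-1)$.
The same argument, with the order and the signs reversed, gives $n(y,x)=\wid S$.
We conclude by \eqref{eq-sym}.
\end{proof}

\begin{proof}[\sc Proof of Theorems \ref{thm-main} and \ref{thm-comm}]
If $\p$ is locally commutative, then Theorem \ref{thm-local} applies to every irreducible hypersurface $H$.
By \eqref{eq-order} and Corollary \ref{cor-sign} (i), the elements $\xi_{\nu,\mu}$ and $\xi^0_{\nu,\mu}$ have the same order along $H$.
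Hence they differ by a constant factor.
If $\n$ is commutative, then $H$ is a point $s_0\varpi_{i_0}$, and the order on $N$ is the restriction of the usual order of roots.
So Theorem \ref{thm-comm} is a restatement of Theorem \ref{thm-local}.
\end{proof}

\begin{eg}
Let $\g=\mathfrak{sl}_{2n}$, $i_0=n$, $\nu=0$ and $\mu=\varpi_n$.
Then $\Delta(\n)$ is the set of pairs $(i,j)$ with $1\le i,j\le n$ and the product order, and $\rho(h_\beta)=i+j-1$.
At $s=-k$ the set $S(x,y)$ consists of the antidiagonals $i+j=k$ and $i+j=k+1$, and $Z(y)$ is the first of them.
The width is the size of the larger one.
We recover the $b$-function $(s+1)\cdots(s+n)$ of the determinant.
\end{eg}

\begin{eg}\label{eg-sl3}
Let $\g=\mathfrak{sl}_3$, $i_0=1$ and $\nu=\varpi_2$.
Then $\Delta(\n)$ is a chain of two roots, and
\[
\xi_{\nu,\varpi_1}=(s+1)(s+3),\qquad \xi_{\nu,2\varpi_1}=(s+1)(s+2)(s+4).
\]
The second polynomial is not even divisible by the first.
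\end{eg}

\section{Irreducibility of Generalized Verma Modules}\label{sc-irr}

Let $\p$ be arbitrary.
For $\lambda\in\h_I^*$ and $\nu\in P_I^+$ let $M_I(\lambda+\nu)$ be the generalized Verma module over $\C$ with highest weight $\lambda+\nu$.

We equip each highest weight module with the contravariant form which takes the value $1$ on its highest weight vector, and tensor products with the product form.
A highest weight module over $\C$ is irreducible if and only if its form is non-degenerate.
Components with different central characters are orthogonal.
So Lemma \ref{lem-generic} shows that
\begin{equation}\label{eq-perp}
\text{the image of $\iota$ is orthogonal to the kernel of $\psi$.}
\end{equation}

\begin{thm}
$M_I(\lambda+\nu)$ is irreducible if and only if $\xi^0_{\nu,\mu}(\lambda-\mu)\ne0$ for every dominant integral $\mu\in\h_I^*$.
\end{thm}

\begin{proof}
Let $B$ be the local ring of $R$ at $\lambda-\mu$.
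Then $M_I(\lambda+\nu)$ is irreducible if and only if the form is unimodular on every weight space of $M_B(c+\nu+\mu)$.
In this case $\iota$ has an adjoint $\iota^*$ over $B$, which is a homomorphism with $\iota^*\iota=1$.
Clearing denominators, we get an element of $\Xi_{\nu,\mu}$ which does not vanish at $\lambda-\mu$.

Conversely, choose $\mu$ so large that $(\lambda-\mu+\nu+\rho)(h_\beta)\notin\Z_{>0}$ for all $\beta\in\Delta(\n)$.
Then $M_I(\lambda-\mu+\nu)$ is irreducible \cite[9.12]{Humphreys}, and so the form on $M_B(c+\nu)\otimes V(\mu)$ is unimodular.
If $\psi\iota$ is a unit of $B$, then the image of $\iota$ is an orthogonal direct summand by \eqref{eq-perp}.
Hence the form on $M_B(c+\nu+\mu)$ is unimodular.
\end{proof}

For commutative $\n$ we combine this with Theorem \ref{thm-comm} and let $\mu=k\varpi_{i_0}$ grow.
We obtain a criterion which, unlike that of Jantzen \cite{Jantzen}, involves no cancellation of characters.

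\begin{cor}
Assume that $\n$ is commutative, and set $y=\lambda+\nu+\rho$.
Then $M_I(\lambda+\nu)$ is irreducible if and only if the roots $\beta\in\Delta(\n)$ with $y(h_\beta)=0$ form an antichain of largest size in $\{\beta\in\Delta(\n)\mid y(h_\beta)\in\Z_{\ge0}\}$.
\end{cor}

\section{Non-commutative Classes}\label{sc-E6}

For arbitrary $\p$, Theorem \ref{thm-local} shows that $\xi^0_{\nu,\mu}/\xi_{\nu,\mu}$ can have zeros and poles only on hyperplanes $c(h_\beta)=k$, where $k\in\Z$ and the class $\Delta[\beta]$ is not commutative.
Such zeros do occur.

\begin{prop}
Let $\g$ be of type $E_6$ and $I=I_0\setminus\{4\}$ in the numbering of \cite{Bourbaki}.
Then $\xi_{\nu,\mu}\notin\Xi_{\nu,\mu}$ for some $\nu$ and some root $\mu$.
\end{prop}

\begin{proof}
The roots
\[
\alpha_1+\alpha_3+\alpha_4,\qquad\alpha_2,\qquad\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_4+\alpha_5+\alpha_6
\]
form a base of a subsystem $\Delta'$ of type $D_4$.
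We write them as $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$, $\epsilon_3-\epsilon_4$, $\epsilon_3+\epsilon_4$.
For general positive integers $a,b$ the roots orthogonal to
\[
z=a(\varpi_1+\varpi_5)+b(\varpi_3+\varpi_6)-(a+b)\varpi_4
\]
are those in the span of $\Delta'$.
They form a simply laced system of rank four, which is therefore $\Delta'$.
For a large integer $k$ set
\[
y=kz+\varpi_2-\varpi_1,\qquad\mu=\epsilon_2+\epsilon_3,\qquad x=y-\mu,\qquad\nu=x-\rho.
\]
The projections of $y$ and $x$ to the span of $\Delta'$ are $\epsilon_2$ and $-\epsilon_3$, and $\nu,\nu+\mu\in P_I^+$.
We take $H=\{0\}$ and $\delta=\varpi_4$.

We have $S(x,y)\subset\Delta'$ and $\sharp Z(y)=6$.
No $\Gamma\in\mathcal A$ contains $\alpha_2$.
So $\Gamma\cap\Delta'$ lies in a subsystem of rank at most three and has at most six elements.
By \eqref{eq-order}, $\xi_{\nu,\mu}$ does not vanish on $H$.
It remains to show that $m(x,y)>0$.

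Let $J_x$ and $J_y$ be the maximal proper submodules of $M_I(x-\rho)$ and $M_I(y-\rho)$.
Suppose that $m(x,y)=0$.
Then $M(y)$ is an orthogonal direct summand of $M(x)\otimes\g$ by \eqref{eq-perp}, and the form on it is a multiple of its own contravariant form.
Taking the radicals modulo $t$, we get $J_y\subset J_x\otimes\g$.

By Jantzen's determinant formula \cite{Jantzen}, the valuation of the determinant of the form on a weight space of $M(y)$ is the coefficient of that weight in
\[
\sum_{\beta\in\Delta(\n),\ y(h_\beta)\in\Z_{>0}}\chi(s_\beta y).
\]
Consider the weight $x-\rho$.
A root $\beta\notin\Delta'$ does not contribute to it, since for $g\in W_I$ the coefficient of $\alpha_4$ in $y-gs_\beta y$ is at least $y(h_\beta)$, which is large.
The remaining roots are $\epsilon_1+\epsilon_2$, $\epsilon_2\pm\epsilon_4$ and $\mu$.
For the first three $s_\beta y$ is orthogonal to $\alpha_2$, while $s_\mu y=x$.
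So the valuation is $1$, and $x-\rho$ is a weight of $J_y$.

Hence $x-\rho$ is a weight of $J_x\otimes\g$.
So $J_x$ has a composition factor with highest weight $wx-\rho\in P_I^+$ such that $x-\theta\le wx<x$ in the dominance order, where $w\in W$ and $\theta$ is the highest root.
Since $k$ is large, $w$ fixes $z$, and thus lies in the Weyl group of $\Delta'$.
The only vectors $\pm\epsilon_j$ which are positive on $\alpha_2$ are $\epsilon_2$ and $-\epsilon_3$.
Therefore $wx$ is $y$ or $x$, and this contradicts $wx<x$.
\end{proof}

We do not know whether Theorem \ref{thm-main} holds for the remaining parabolic subalgebras of the classical Lie algebras.

\end{document}
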